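# Latent Variable Proximal Point Methods for Optimal Control Problems with State Constraints

Claude

*Autonomous unpublished manuscript*

**Abstract.** We analyze the latent variable proximal point (LVPP) method for linear-quadratic elliptic optimal control problems with pointwise state constraints. We characterize the Legendre functions for which the iterates are strictly feasible for all data. In three dimensions, these are exactly the functions that are infinite at the bound. In particular, the logarithmic barrier suffices, whereas the known criterion requires a rational barrier of order greater than six. The Shannon entropy fails: unless the Lagrange multiplier is a bounded function, its LVPP system has no solution for large proximity parameters. We then apply LVPP to the multiplier, with a Legendre function that acts on two spatial scales. The resulting method solves one Newton system per iteration and needs no strict complementarity. Up to logarithms, it reaches the accuracy $\varepsilon$ after $\varepsilon^{-3/11}$ Newton systems in three dimensions and $\varepsilon^{-1/5-o(1)}$ in two. These bounds hold in function space and uniformly in the mesh.

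## 1. Introduction

The Lagrange multiplier of a pointwise state constraint is a measure (Casas, 1986). The primal-dual active set method is therefore not defined in function space (Ito, Kunisch, 2003), and its iteration count is observed to grow geometrically under mesh refinement (Papadopoulos, Hintermüller, 2026). The standard remedies are Moreau–Yosida regularization (Hintermüller, Kunisch, 2006) and barrier methods (Schiela, 2009, 2013). Newton's method for a barrier problem requires a state that does not touch the bound. This is guaranteed for the barriers $t^{-p}$ with $p>2$ in two dimensions and $p>6$ in three (Schiela, 2009, Lemma 7.1; Azmi, De Marchi, 2026, Sec. 3.1). The argument does not cover the logarithmic barrier, whose integral can be finite at a touching state.

The latent variable proximal point (LVPP) method (Keith, Surowiec, 2024; Dokken et al., 2025) replaces the constraint by a smooth equation for a latent variable. Its subproblems are well posed in function space for the obstacle problem, with the Shannon entropy and many others (Keith, Qin, Reyes Rivas, 2026), and for control constraints (Haaf, Herzog, 2026). Its number of outer steps is mesh independent (Keith, Masri, Zeinhofer, 2025). These works do not bound the total number of Newton systems.

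Haaf and Herzog (2026) leave the function space analysis for state constraints open. In this paper, we determine when LVPP is well posed for such problems, and we construct a variant whose total number of Newton systems we can bound. We do not address preconditioning or report numerical experiments.

### 1.1. Contributions

Our main results are the following.

1. We give a necessary and sufficient condition on the Legendre function for the latent variables to be bounded for all data (Theorem 2.3). Every function that is infinite at the bound satisfies it. Hence, for distributed control, the central path of the logarithmic barrier is strictly feasible. The Shannon, Tsallis, Kaniadakis and Spence entropies used for the obstacle problem violate the condition.

2. For the Shannon entropy, the LVPP system has no solution for large proximity parameters unless the multiplier belongs to $L^\infty$ (Theorem 3.1). This breakdown occurs already for constant data (Corollary 3.3).

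3. We introduce a dual LVPP method with one Newton system per iteration, and we bound its number of iterations (Theorem 5.2, Corollary 5.3). The bound applies to every linear control-to-state map into Hölder continuous functions and assumes nothing about the active set.

The table lists the exponent $e$ for which about $\varepsilon^{-e}$ linear systems give the accuracy $\varepsilon$ in the objective of the model problem. The first four rows are our translation of general results to this problem and serve only for comparison.

| method | $d=2$ | $d=3$ |
|---|---|---|
| short-step interior point method on a mesh of size $\varepsilon^{1/2}$ (Nesterov, Nemirovskii, 1994) | $1/2$ | $3/4$ |
| accelerated entropic gradient method for the dual (Chizat, 2021) | $1/2$ | $1/2$ |
| accelerated ball-constrained Newton method with restarts (Carmon et al., 2020) | $1/3$ | $1/3$ |
| weighted path following on a control space of dimension $\varepsilon^{-d/4}$ (Lee, Sidford, 2014) | $1/4$ | $3/8$ |
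| Corollary 5.3 | $1/5+o(1)$ | $3/11$ |

Several ingredients come from earlier work. The superharmonicity argument in Section 2 goes back to the regularity theory of plate obstacles (Frehse, 1973; Caffarelli, Friedman, 1979); see also Casas, Mateos, Vexler (2014). Section 3 uses mean porosity (Koskela, Rohde, 1997). The dual method combines the exponential multiplier method (Tseng, Bertsekas, 1993) with primal-dual path following, and its step count follows the large-step idea of Monteiro, Svaiter (2013). The closest complexity analysis in function space is that of Kruse, Ulbrich (2015), who apply a barrier to a single smoothed measure of the constraint violation. Laude (2026) studies Bregman multiplier methods with Newton steps.

### 1.2. The Latent Variable Proximal Point Method

Consider the minimization of a convex function $J(u)$ subject to $s(u)\ge0$, where $s(u)=Su-y_a$ is a function on a domain $\Omega$ and $S$ is linear. A Legendre function for this constraint is a lower semicontinuous convex function $R\colon\mathbb R\to(-\infty,\infty]$ that is infinite on $(-\infty,0)$, strictly convex and differentiable on $(0,\infty)$, and satisfies $R'(0):=R'(0+)=-\infty$.

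Given a proximity parameter $\alpha>0$ and the previous latent variable $\psi^-$, the LVPP subproblem is

$$\text{Minimize}\quad \alpha J(u)+\int_\Omega R(s(u))\,dx-\int_\Omega\psi^-s(u)\,dx. \tag{1.1}$$

The method solves it through the system

$$\alpha J'(u)+S^*(\psi-\psi^-)=0,\qquad s(u)>0\ \text{ and }\ \psi=R'(s(u))\quad\text{a.e. in }\Omega. \tag{1.2}$$

The last relation is equivalent to $s(u)=(R^*)'(\psi)$. For the Shannon entropy $R(t)=t\ln t-t$, it reads $s(u)=\exp(\psi)$.

### 1.3. Structure of the Paper

Section 2 characterizes well-posedness, and Section 3 treats the Shannon entropy. Section 4 introduces the dual method and analyzes one Newton step. Section 5 states the algorithm and counts its Newton systems. Section 6 covers two-sided constraints.

## 2. The LVPP Iteration

After fixing the setting, we derive the optimality system of (1.1), which may contain a singular measure. Section 2.3 determines when the state stays away from the bound, and Section 2.4 proves convergence in that case.

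### 2.1. Setting

Let $\Omega\subset\mathbb R^d$, $d\in\{2,3\}$, be a bounded domain that is convex or of class $C^{1,1}$. For $u\in L^2(\Omega)$, let $y=Su\in H^2(\Omega)\cap H_0^1(\Omega)$ solve $-\Delta y=u$. Then $S$ is bounded into $C^{0,\gamma}(\overline\Omega)$, with $\gamma=1/2$ for $d=3$ and any $\gamma<1$ for $d=2$.

The data are $\beta>0$, $y_d\in L^\infty(\Omega)$ and $y_a\in C^2(\overline\Omega)$ with $y_a<0$ on $\partial\Omega$. The model problem is

$$\text{Minimize}\quad J(u):=\frac12\|Su-y_d\|_{L^2}^2+\frac\beta2\|u\|_{L^2}^2\quad\text{subject to}\quad s(u)\ge0\text{ in }\overline\Omega. \tag{2.1}$$

Some $\hat y\in C_c^\infty(\Omega)$ exceeds $y_a$ on $\overline\Omega$, so $\hat u:=-\Delta\hat y$ is a Slater point. Hence the unique solution $u^*$ has a multiplier, that is, a measure $\lambda^*\ge0$ with

$$J'(u^*)=S^*\lambda^*,\qquad\langle\lambda^*,s(u^*)\rangle=0. \tag{2.2}$$

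It has compact support in $\Omega$. It is unique since the range of $S$ contains $C_c^\infty(\Omega)$.

We write $t_\pm:=\max\{\pm t,0\}$. A solution of (1.2) always means a pair $(u,\psi)\in L^2(\Omega)\times L^1(\Omega)$.

### 2.2. Optimality System for LVPP Subproblems

For barrier functions, the following structure is due to Schiela (2009).

**Lemma 2.1 (Optimality system).** Let $\alpha>0$ and $\psi^-\in L^\infty(\Omega)$. Then (1.1) has a unique minimizer $u$. Its slack $s=s(u)$ is positive a.e., $R'(s)\in L^1(\Omega)$, and there is a measure $\nu\ge0$ supported in $\{s=0\}$ with

$$\alpha J'(u)+S^*(R'(s)-\psi^-)=S^*\nu. \tag{2.3}$$

System (1.2) is solvable if and only if $\nu=0$, and then $(u,R'(s))$ is its only solution.

*Proof.* The functional $I(s):=\int_\Omega R(s)\,dx$ is convex and lower semicontinuous on $C(\overline\Omega)$, and it is continuous at $s(\hat u)$. Strong convexity of $J$ gives a unique minimizer. The sum and chain rules (Ekeland, Temam, 1976, Ch. I, Sec. 5) give a measure $\xi\in\partial I(s)$ with $\alpha J'(u)+S^*(\xi-\psi^-)=0$.

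For continuous $\varphi\ge0$, monotone convergence yields

$$\langle\xi,\varphi\rangle\le\lim_{t\downarrow0}\frac{I(s+t\varphi)-I(s)}t=\int_\Omega R'(s)\varphi\,dx.$$

Since $R'(s)$ is bounded above, the choice $\varphi=1$ shows that $R'(s)\in L^1(\Omega)$ and $s>0$ a.e. Thus $\nu:=R'(s)\,dx-\xi$ is nonnegative. If $\varphi$ has compact support in $\{s>0\}$, both signs of $t$ are allowed, so $\langle\nu,\varphi\rangle=0$.

By convexity, the first component of any solution of (1.2) minimizes (1.1). In that case $S^*\nu=0$, and hence $\nu=0$. The converse is (2.3). ∎

### 2.3. Boundedness of the Latent Variables

The decisive condition is

$$\int_0^{1/2}|R'(t)|\,|\ln t|\,dt=\infty\quad\text{if }d=2,\qquad\int_0^{1/2}|R'(t)|\,dt=\infty\quad\text{if }d=3. \tag{2.4}$$

It holds whenever $R(0)=\infty$, and for $d=3$ it is equivalent to $R(0)=\infty$.

Let $\Gamma(r)$ be the fundamental solution of $-\Delta$, that is, $-\frac1{2\pi}\ln r$ or $\frac1{4\pi r}$. For every $C>0$ and $\rho\in(0,1)$, the substitution $t=Cr^2$ shows that (2.4) is equivalent to

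$$\int_{B_\rho}\Gamma(|x|)\,R'(C|x|^2)_-\,dx=\infty. \tag{2.5}$$

We use the mean value formula

$$\frac1{|\partial B_r|}\int_{\partial B_r}s-s(0)=\int_{B_r}\big(\Gamma(|x|)-\Gamma(r)\big)\Delta s\,dx. \tag{2.6}$$

It holds for $s\in H^2(B_r)$ by density. Its kernel is nonnegative and has the integral $r^2/(2d)$.

**Lemma 2.2 (Strong minimum principle).** Assume (2.4). Let $B$ be an open ball, $0\le s\in H^2(B)$, $u\in L^2(B)$ and $R'(s)_-\in L^1(B)$. Suppose that, with constants $a,C_0>0$,

$$\Delta s\le C_0-u,\qquad-\Delta u\ge a\,R'(s)_--C_0$$

in the sense of distributions. Then $s>0$ everywhere in $B$.

*Proof.* Suppose that $s$ vanishes at a point, which we take as the origin. Choose $\rho<1/4$ with $\overline B_{2\rho}\subset B$. The distribution $\mu:=C_0-\Delta u$ is a measure with $\mu\ge aR'(s)_-\,dx$. Its potential

$$V(x):=\int_{B_{2\rho}}\Gamma(|x-x'|)\,d\mu(x')$$

is nonnegative and lower semicontinuous on $B_{2\rho}$. There, $u-V$ has a constant Laplacian and is therefore smooth. Hence $\Delta s\le C-V$ a.e. in $B_\rho$ for some $C>0$, and (2.6) gives

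$$0\le\frac1{|\partial B_r|}\int_{\partial B_r}s\le\frac{r^2}{2d}\Big(C-\inf_{B_r}V\Big),\qquad0<r<\rho.$$

This has two consequences. First, $\inf_{B_r}V\le C$ for all $r$, so $V(0)\le C$ by lower semicontinuity. Second, $s\le Cr^2$ on at least half of each sphere $\partial B_r$. Since $R'(\cdot)_-$ is nonincreasing,

$$C\ge V(0)\ge\frac a2\int_{B_\rho}\Gamma(|x|)\,R'(C|x|^2)_-\,dx.$$

This contradicts (2.5). ∎

**Theorem 2.3 (Characterization of well-posedness).** Let $\alpha,\beta>0$ and $\psi^-\in L^\infty(\Omega)$.

(a) If (2.4) holds, then (1.2) has a unique solution for all data $y_d,y_a$ as in Section 2.1. It satisfies $\min_{\overline\Omega}s(u)>0$ and $\psi\in C(\overline\Omega)$.

(b) If (2.4) fails, then for $y_a=-1$ there is $y_d\in L^\infty(\Omega)$ such that the state of the minimizer of (1.1) touches the bound. System (1.2) then has no solution with $\psi\in L^\infty(\Omega)$.

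*Proof.* (a): Testing (2.3) with $-\Delta\varphi$, $\varphi\in C_c^\infty(\Omega)$, gives

$$-\alpha\beta\,\Delta u=\nu-R'(s)+\psi^--\alpha(Su-y_d). \tag{2.7}$$

Moreover, $\Delta s=-u-\Delta y_a$, and $R'(s)_+$ is bounded. Lemma 2.2 shows that $s>0$ in $\Omega$. On the boundary, $s=-y_a>0$. Hence $\nu=0$, and Lemma 2.1 completes the proof.

(b): We may assume $0\in\Omega$. Let $f:=-R'/(\alpha\beta)$. Since (2.5) fails, there is $\rho\in(0,1)$ such that $\overline B_\rho\subset\Omega$, $f>0$ on $(0,2\rho^2]$ and $\int_{B_\rho}\Gamma(|x|)f(|x|^2)\,dx\le1$. For radial functions $h\ge0$, let

$$(Th)(r):=\int_0^rt^{1-d}\int_0^th(t')\,t'^{\,d-1}\,dt'\,dt=\int_{B_r}\big(\Gamma(|x|)-\Gamma(r)\big)h(|x|)\,dx.$$

Consider the closed convex set $\mathcal C:=\{s\in C[0,\rho]:r^2\le s(r)\le2r^2\}$. Since $f$ is decreasing, $0\le T[f(s)]\le1$ for $s\in\mathcal C$. Hence

$$s\mapsto r^2+T\big[T[f(s)]\big]$$

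maps $\mathcal C$ into a uniformly Lipschitz subset of $\mathcal C$. It is continuous by dominated convergence, so Schauder's theorem gives a fixed point $s$.

Regard $s$ and $h:=T[f(s)]$ as radial functions on $B_\rho$. Away from the origin, $s$ is of class $C^4$, with $\Delta s=2d+h$ and $\Delta h=f(s)$. Both equations hold on $B_\rho$ in the sense of distributions, because $s$ and $h$ are bounded and $r^{d-1}s'$ and $r^{d-1}h'$ tend to zero at the origin.

Let $\chi\in C_c^\infty(B_\rho)$ satisfy $0\le\chi\le1$ and $\chi=1$ near the origin. Set

$$y:=\chi\,(s-1),\quad u:=-\Delta y,\quad\psi:=R'(y+1),\quad y_d:=y+\beta\Delta^2y+\frac{\psi-\psi^-}\alpha.$$

Then $y=Su$ and $\psi\in L^1(\Omega)$. The function $y_d$ is bounded, since $\beta\Delta^2y+\psi/\alpha$ vanishes near the origin. As $u$ has compact support and $\Delta u\in L^1(\Omega)$, mollifying $u$ shows that $\int uv\,dx=\int\Delta^2y\,Sv\,dx$ for all $v\in L^2(\Omega)$. Thus $(u,\psi)$ solves (1.2). By Lemma 2.1 it is the only solution. Its slack vanishes at the origin, and $\psi$ is unbounded. ∎

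For $R(t)=-\ln t$ and $\psi^-=0$, problem (1.1) is the logarithmic barrier problem with the parameter $1/\alpha$. Its solution is therefore strictly feasible for every $\alpha$. An admissible choice whose latent variable ranges over all of $\mathbb R$ is $R(t)=t^2/2-\ln t$.

### 2.4. Convergence

**Corollary 2.4 (Convergence).** Assume (2.4), let $\psi^0=R'(1)$, and let $\alpha_k>0$ with $\sigma_k:=\alpha_1+\dots+\alpha_k\to\infty$. Then all LVPP iterates $(u^k,\psi^k)$ exist, $\psi^k\in C(\overline\Omega)$, and $u^k\to u^*$ in $L^2(\Omega)$. For the two logarithmic choices above, $\|u^k-u^*\|_{L^2}^2=O(\sigma_k^{-1}\ln\sigma_k)$.

*Proof.* Existence follows from Theorem 2.3 by induction. Let $s^0:=1$, $s^j:=s(u^j)$ and $D_R(a,b):=R(a)-R(b)-R'(b)(a-b)$. For strictly feasible $v$, convexity and (1.2) give, as in Chen, Teboulle (1993),

$$\alpha_j\big(J(u^j)-J(v)\big)\le\int_\Omega D_R(s(v),s^{j-1})-D_R(s(v),s^j)\,dx.$$

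The choice $v=u^{j-1}$ shows that $J(u^j)$ is nonincreasing. Now sum over $j$ with $v=(1-t)u^*+t\hat u$, $t\in(0,1)$, to obtain

$$\frac\beta2\|u^k-u^*\|_{L^2}^2\le J(u^k)-J(u^*)\le Ct+\frac{C}{\sigma_k}\Big(1+R\big(t\min s(\hat u)\big)_+\Big).$$

Let $k\to\infty$ and then $t\to0$. For the rate, take $t=1/\sigma_k$. ∎

## 3. Breakdown for the Shannon Entropy

Theorem 2.3 (b) uses special data. This section shows that the Shannon entropy fails for every problem with a smooth bound and a multiplier outside $L^\infty$, even if unbounded latent variables are admitted.

**Theorem 3.1 (Breakdown).** Let $R(t)=t\ln t-t$, $y_a\in C^4(\overline\Omega)$ and $\psi^-\in L^\infty(\Omega)$. If $\lambda^*\notin L^\infty(\Omega)$, then there is $\bar\alpha$ such that (1.2) has no solution in $L^2(\Omega)\times L^1(\Omega)$ for any $\alpha\ge\bar\alpha$.

The reason is that $\ln s$ cannot concentrate.

**Lemma 3.2 (No concentration).** Let $K\subset\Omega$ be compact and $F\ge1$. There is a constant $C$ with the following property. If $a\ge1$, $s\in C(\Omega)$, $0\le s\le F$, $\ln s\in L^1(\Omega)$ and

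$$\Delta^2s\ge\frac1a(\ln s)_--F$$

in the sense of distributions, then $\int_K\big((\ln s)_--Ca\big)_+\,dx\le C$.

*Proof.* All constants below are independent of $a$ and $s$. Let $x\in K$, let $M(r):=\max_{\overline B_r(x)}s$, and consider radii

$$r\le r_a:=\min\big\{\tfrac12\operatorname{dist}(K,\partial\Omega),\ e^{-(F+1)a/4}\big\}.$$

*Step 1: A lower bound.* If $M(r)\le r^4$, then $\Delta^2s\ge1$ in $B_r(x)$. Testing with a rescaled bump function then gives $r^d\le Cr^{d-4}M(r)$. In either case, $M(r)\ge c_1r^4$ with some $c_1\in(0,1]$.

*Step 2: A Lipschitz bound.* On $B_1$, the function $\tilde s:=s(x+r\,\cdot)/M(r)$ satisfies $0\le\tilde s\le1$ and $\Delta^2\tilde s\ge-F/c_1$. Testing with a cutoff function shows that $\Delta^2\tilde s$ is a measure of total variation at most $C$ on $B_{3/4}$.

The fundamental solution of $\Delta^2$ is a multiple of $|x|^2\ln|x|$ or $|x|$, and hence locally Lipschitz. So on $B_{3/4}$, the function $\tilde s$ is the sum of a uniformly bounded and Lipschitz potential and a uniformly bounded biharmonic function. Interior estimates show that $s$ has a Lipschitz constant at most $C_2M(r)/r$ on $B_{2r/3}(x)$.

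*Step 3: Holes on many scales.* Choose an integer $n_0\le Ca$ with $2^{-n_0}\le r_a$ and $2^{n_0}>2^{19}F/c_1$. For $n\ge n_0$, let

$$E_n:=K\cap\{s\le2^{-9n}\}.$$

By Step 1, $M(2^{-n})/M(2^{-2n})\le2^{9n}$. Hence at least $n/2$ indices $j\in\{n,\dots,2n-1\}$ satisfy $M(2^{-j-1})\ge2^{-18}M(2^{-j})$.

Let $\epsilon:=\min\{2^{-19}/C_2,1/6\}$. For each such $j$, Step 2 gives a ball of radius $\epsilon2^{-j}$ inside $B_{2^{-j}}(x)$ on which

$$s\ge2^{-19}M(2^{-j})\ge2^{-19}c_12^{-8n}>2^{-9n}.$$

This ball does not meet $E_n$.

*Step 4: The measure of $E_n$.* For each $b\in\{0,1/3\}^d$, the cubes $2^{-k}([0,1)^d+z+(-1)^kb)$ with $z\in\mathbb Z^d$ and generation $k\ge0$ form a nested grid. In each coordinate, the endpoints of generation $k$ for the two shifts are at least $2^{-k}/3$ apart. Therefore each ball of radius $2^{-j}$ lies in a cube of generation $j-3$ of one of these grids.

Fix an integer $\ell$ with $\sqrt d\,2^{3-\ell}<\epsilon$. Call a cube porous if it meets $E_n$ but one of its descendants $\ell$ generations below, its hole, does not. By Step 3, every point of $E_n$ lies in porous cubes of at least $n/2$ different generations.

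Sort the porous cubes into $2^d\ell$ classes, according to the grid and the generation modulo $\ell$. Within one class, let $A_i$ be the union of the cubes that are contained in exactly $i$ cubes of the class, counting themselves. These cubes are disjoint. A cube of $A_{i+1}$ lies at least $\ell$ generations below a cube of $A_i$. It avoids the hole of that cube, because it meets $E_n$. Thus

$$|A_{i+1}|\le(1-2^{-d\ell})|A_i|,\qquad|A_1|\le C.$$

Every point of $E_n$ belongs, for some class, to $A_i$ with $i=\lceil n/(2^{d+1}\ell)\rceil$. Hence $|E_n|\le C\vartheta^n$ with a constant $\vartheta<1$, and

$$\int_K\big((\ln s)_--9n_0\ln2\big)_+\,dx\le9\ln2\sum_{n\ge n_0}|E_n|\le C.\qquad∎$$

*Proof of Theorem 3.1.* Suppose that solutions $(u_\alpha,\ln s_\alpha)$ exist along a sequence $\alpha\to\infty$. Compare $u_\alpha$ with $u^*$ in (1.1) and use $R(t)-\psi^-t\ge-\exp(\psi^-)$. This gives

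$$\frac\beta2\|u_\alpha-u^*\|_{L^2}^2\le J(u_\alpha)-J(u^*)\le\frac C\alpha.$$

In particular, the slacks $s_\alpha$ are uniformly bounded. By (2.7), they satisfy the hypotheses of Lemma 3.2 for large $\alpha$, with $a=\alpha\beta$ and a fixed $F$.

Let $K\subset\Omega$ be a compact neighborhood of $\operatorname{supp}\lambda^*$. For smooth $\varphi\ge0$ supported in $K$, equations (1.2) and (2.2) and the lemma give

$$\langle\lambda^*,\varphi\rangle=\lim_{\alpha\to\infty}\frac1\alpha\int_\Omega(\psi^--\ln s_\alpha)\,\varphi\,dx\le C\beta\int_\Omega\varphi\,dx.$$

Hence $\lambda^*\in L^\infty(\Omega)$. ∎

**Corollary 3.3 (A class of examples).** In the setting of Theorem 3.1, let $\beta\Delta^2y_a+y_a-y_d\ge0$ a.e., and suppose that the unconstrained minimizer of $J$ is infeasible. Then $\lambda^*\notin L^\infty(\Omega)$, so the breakdown occurs. This includes $y_a=-1$ with every sufficiently negative constant $y_d$.

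*Proof.* Suppose that $\lambda^*\in L^\infty(\Omega)$, and let $s:=s(u^*)$. By (2.2),

$$\beta\Delta^2s=\lambda^*-s-(\beta\Delta^2y_a+y_a-y_d).$$

So $s\in H^4_{\rm loc}(\Omega)\subset C^2(\Omega)$, and $\Delta^2s\le0$ a.e. on $\{s>0\}$. On $\{s=0\}$, all derivatives of $s$ up to order four vanish a.e. Thus $\Delta s$ is superharmonic.

Since $\lambda^*\ne0$, the set $\{s=0\}$ has positive measure, and the relatively closed set $Z:=\{s=0,\ \Delta s=0\}$ is nonempty. Around a point of $Z$, the spherical means of $\Delta s$ are nonpositive. By (2.6), so are those of $s$, and $s$ vanishes near that point. Hence $Z$ is open, so $Z=\Omega$. This contradicts $s>0$ on $\partial\Omega$.

For constant $y_d$, the unconstrained optimal state is $y_d\,\phi$, where $\phi$ is the optimal state for the target $1$. Since $\int_\Omega\phi\,dx>0$, it violates the bound $-1$ for sufficiently negative $y_d$. ∎

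## 4. Newton's Method for the Dual LVPP Subproblem

The barriers of Section 2 make LVPP well posed, but they give no bound on the number of Newton steps. We now let the latent variable parametrize the multiplier instead of the slack. Section 4.1 defines the subproblem, Section 4.2 its Newton system and Section 4.3 the damped step. Section 4.4 estimates the effect of one step.

### 4.1. Setting

Sections 4 and 5 use only the following assumptions.

- **(A1)** $U$ is a Hilbert space, and $J$ is a continuous, strongly convex quadratic function on $U$. We use the norm $\|v\|^2:=J''(v,v)$.
- **(A2)** $X$ is a compact metric space with a Borel probability measure $\omega$. There are $c_\omega,q>0$ with $\omega(B_\varrho(x))\ge c_\omega\varrho^q$ for all $x\in X$ and $\varrho\in(0,1]$.
- **(A3)** $s(u)=Su-y_a$ with $S\in\mathcal L(U,C^{0,\gamma}(X))$, $y_a\in C^{0,\gamma}(X)$ and $\gamma\in(0,1]$.
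- **(A4)** The minimization of $J$ subject to $s(u)\ge0$ on $X$ has a solution $u^*$ with a multiplier $\lambda^*$ as in (2.2).

Problem (2.1) satisfies them with $X=\overline\Omega$, the normalized Lebesgue measure and $q=d$. From now on, integrals and the norms $\|\cdot\|_p$ refer to $\omega$, and we identify a density $\lambda$ with the measure $\lambda\omega$.

For a signed measure $\lambda$, define $u(\lambda)$ by $J'(u(\lambda))=S^*\lambda$, and let

$$\|\lambda\|_*:=\sup_{\|v\|\le1}\langle\lambda,Sv\rangle,\qquad g(\lambda):=J(u^*)-\min_u\big(J(u)-\langle\lambda,s(u)\rangle\big).$$

The dual problem is to minimize the quadratic function $g$ over $\lambda\ge0$. Its derivative is $s(u(\lambda))$, and its second derivative is the form $\|\cdot\|_*^2$. Moreover, $\|u(\lambda)-u(\lambda')\|=\|\lambda-\lambda'\|_*$. Completing the square gives

$$J(u)-J(u^*)+g(\lambda)=\langle\lambda,s(u)\rangle+\frac12\|u-u(\lambda)\|^2. \tag{4.1}$$

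In particular, $g(\lambda^*)=0$, and $g(\lambda)\ge\frac12\|\lambda-\lambda^*\|_*^2$ for $\lambda\ge0$.

Fix $N\ge100$ and set $w:=N^{-2}$. Fix a partition of $X$ into Borel cells $Q$ and a number $\tau\in(0,N]$ such that, for every cell,

$$\omega(Q)\ge w,\qquad|(Sv)(x)-(Sv)(x')|\le\tau\|v\|\quad\text{for all }x,x'\in Q,\ v\in U. \tag{4.2}$$

Cellwise constant functions $f$ then satisfy

$$w\|f\|_\infty\le\|f\|_1,\qquad w\|f\|_\infty^2\le\|f\|_2^2. \tag{4.3}$$

Let $\Pi$ denote cellwise averaging. Our Legendre function is

$$\mathcal R(\lambda):=\int\lambda\ln\lambda-\lambda-\ln(\Pi\lambda).$$

It combines the pointwise Shannon entropy with a logarithmic barrier for the cell masses. The latent variable is $\psi=\ln\lambda-1/\Pi\lambda$. With a cellwise constant unknown $c$, the LVPP system of the dual problem reads

$$J'(u)=S^*e^{\psi+c},\qquad\psi=\psi^--\alpha s(u),\qquad c\,\Pi e^{\psi+c}=1. \tag{4.4}$$

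The latent space is now $C(X)$, on which the exponential is smooth.

### 4.2. The Newton Step as a Linear-Quadratic Control Problem

For the current iterate $(\psi,c)$, with $\psi^-=\psi$, we write

$$\lambda:=e^{\psi+c},\qquad m:=\Pi\lambda,\qquad r:=1-cm,\qquad Pf:=\frac{\Pi(\lambda f)}m.$$

Thus $P$ is the orthogonal projection of $L^2(\lambda\omega)$ onto the cellwise constants. With $z:=s(u)$, the Newton increment of $\psi$ is $-\alpha z$. The remaining equations for $u$ and the increment $\delta c$ are

$$J'(u)=S^*\big(\lambda(1+\zeta)\big),\qquad m\,\delta c+cm\,\eta=r,\qquad\text{where }\ \zeta:=\delta c-\alpha z,\quad\eta:=P\zeta. \tag{4.5}$$

We call the iterate *centered* if $\|r\|_1\le w/50$. By (4.3), a centered iterate satisfies

$$0.98\le cm\le1.02,\qquad c>0,\qquad\|r\|_2^2\le w/2500. \tag{4.6}$$

**Lemma 4.1 (Solvability of the Newton system).** At a centered iterate, (4.5) has a unique solution. Its control minimizes

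$$J(u)-\int\lambda\Big(1+\frac r{m(1+c)}\Big)z+\frac\alpha2\int\lambda\Big((z-Pz)^2+\frac{(Pz)^2}{1+c}\Big),\qquad z=s(u). \tag{4.7}$$

*Proof.* Since $\delta c=\eta+\alpha Pz$, the second equation of (4.5) is equivalent to $\eta=(r/m-\alpha Pz)/(1+c)$. Moreover, $\zeta=\eta-\alpha(z-Pz)$. With these expressions, the first equation is the optimality condition of the strongly convex function (4.7). ∎

The Newton system is thus an unconstrained tracking problem with the weight $\alpha\lambda$, modified by one rank-one term per cell.

### 4.3. The Damped Step

For $\theta\in(0,1]$ with $\theta\|\eta\|_\infty<1$, define the cellwise constant function $\kappa$ and the new iterate by

$$\kappa:=\ln\frac{Pe^{\theta\zeta}}{1+\theta\eta}\ge0,\qquad\psi^+:=\psi-\theta\alpha z,\qquad c^+:=c+\theta\,\delta c-\kappa. \tag{4.8}$$

Then

$$\lambda^+=\lambda e^{\theta\zeta-\kappa},\qquad m^+=m(1+\theta\eta). \tag{4.9}$$

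The correction $\kappa$ gives every cell exactly the mass that the linearization predicts. The linearization error therefore has mean zero on each cell, which gains the factor $\tau$ in the dual norm.

We measure the nonlinearity by

$$E:=\int m\kappa,\qquad H:=\|\eta\|_2^2,\qquad\Lambda(\theta):=\frac E\theta+\theta H.$$

A step length $\theta$ is *admissible* if

$$\Lambda(\theta)\le\frac w{100},\qquad\text{and}\qquad\theta=1\ \text{ or }\ \Lambda(\theta)\ge\frac w{200}. \tag{4.10}$$

By (4.3), the first inequality implies $\theta\|\eta\|_\infty\le1/10$. The function $\Lambda$ is continuous, and $\Lambda(\theta)\to0$ as $\theta\to0$ because $E=O(\theta^2)$. Hence an admissible step length exists. Bisection finds one without any further PDE solve.

### 4.4. Estimates for One Step

Let $\Phi(m):=\int m+\ln m$, and abbreviate $g:=g(\lambda)$ and $g^+:=g(\lambda^+)$.

**Proposition 4.2 (One step).** Let $(\psi,c)$ be centered, let $0<\alpha\le N^2/\tau^2$, and let $\theta$ be admissible. Then $(\psi^+,c^+)$ is centered, and

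$$\alpha(g^+-g)+\frac{\theta\alpha}2\|\lambda\zeta\|_*^2\le\frac w{2500}-\frac12\Lambda(\theta), \tag{4.11}$$

$$\theta\alpha\big(J(u)-J(u^*)+g\big)+\alpha(g^+-g)\le\Phi(m)-\Phi(m^+)+\frac w{40}. \tag{4.12}$$

*Proof.* *Step 1: Centering.* Multiply out $c^+m^+$ and use $m\,\delta c=r-cm\eta$. This gives

$$r^+=(1-\theta-\theta^2\eta)\,r+\theta^2cm\,\eta^2+\kappa m(1+\theta\eta).$$

Since $|\theta\eta|\le0.1$,

$$\|r^+\|_1\le(1-0.9\,\theta)\frac w{50}+1.1\,\theta\Lambda(\theta)\le\frac w{50}.$$

*Step 2: The linearization error.* Let $v:=\theta\zeta-\kappa$. By (4.9),

$$P(e^v-1-v)=\theta\eta-(\theta\eta-\kappa)=\kappa. \tag{4.13}$$

The linearization error is

$$\xi:=\lambda^+-\lambda-\theta\lambda\zeta=\lambda(e^v-1-v)-\lambda\kappa.$$

By (4.13), it is the difference of two nonnegative functions with equal mass on each cell and total mass $E$. Hence (4.2) gives $\|\xi\|_*\le\tau E$. Since $\alpha\tau^2\le1/w$ and $E\le w/100$,

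$$\alpha\|\xi\|_*^2\le E/100. \tag{4.14}$$

*Step 3: Descent.* The derivative of $g$ at $\lambda+\lambda\zeta$ is $z$. Expand both $g^+$ and $g$ around this point and use the convexity of $\|\cdot\|_*^2$:

$$\begin{aligned}g^+-g&=\int z(\lambda^+-\lambda)+\frac12\|\xi-(1-\theta)\lambda\zeta\|_*^2-\frac12\|\lambda\zeta\|_*^2\\&\le\int z(\lambda^+-\lambda)+\frac1{2\theta}\|\xi\|_*^2-\frac\theta2\|\lambda\zeta\|_*^2.\end{aligned}$$

We split $\alpha z=\delta c-\zeta$. By (4.9), (4.5) and (4.6),

$$\int\delta c\,(\lambda^+-\lambda)=\theta\int(r\eta-cm\eta^2)\le\theta\Big(\|r\|_2^2+\frac H4-0.98H\Big)\le\frac w{2500}-\frac{\theta H}2.$$

By (4.13) and the inequality $v(e^v-1)\ge e^v-1-v$,

$$\theta\int\zeta(\lambda^+-\lambda)=\int\lambda(v+\kappa)(e^v-1)\ge\int m\kappa(1+\theta\eta)\ge0.9\,E.$$

These three estimates and (4.14) prove (4.11).

*Step 4: The duality gap.* Since $u=u(\lambda+\lambda\zeta)$, identity (4.1) reads

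$$J(u)-J(u^*)+g=\int\lambda z+\frac12\|\lambda\zeta\|_*^2.$$

Using $m\,\delta c=r-(1-r)\eta$, we find

$$\theta\alpha\int\lambda z=\theta\int(m\,\delta c-m\eta)=\int r(\theta+\theta\eta)-\int\theta\eta-\int(m^+-m).$$

The first term is at most $1.1\,w/50$. In the second, $\theta\eta\ge\ln m^+-\ln m$. Thus

$$\theta\alpha\int\lambda z\le\Phi(m)-\Phi(m^+)+0.022\,w,$$

and adding (4.11) gives (4.12). ∎

## 5. Complete Algorithm

This section turns the step of Section 4 into a method with a single loop. We bound its number of iterations in Section 5.1 and choose the partition in Section 5.2.

**Algorithm 5.1 (Dual LVPP method).** The input consists of $N$, $\tau$ and a partition with (4.2).

1. Set $\psi^0:=-1$, $c^0:=1$, $\alpha_0:=1/N$ and $k:=0$.
2. While $\alpha_k\le N^2/\tau^2$:
   - Solve the Newton system (4.5) at $(\psi^k,c^k)$ with $\alpha=\alpha_k$. Call its control $u^k$.
   - Choose an admissible $\theta_k$, and define $(\psi^{k+1},c^{k+1})$ by (4.8).
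   - Set $\alpha_{k+1}:=(1+\theta_k/N)\,\alpha_k$ and $k:=k+1$.
3. With $n:=k$, return $\lambda^n=\exp(\psi^n+c^n)$ and

$$\bar u^n:=\frac1{\sigma_n}\sum_{k<n}\theta_k\alpha_ku^k,\qquad\text{where }\ \sigma_n:=\sum_{k<n}\theta_k\alpha_k.$$

The initial iterate has $\lambda^0=1$ and $r=0$. By Proposition 4.2, all iterates are centered, so the algorithm is well defined.

### 5.1. The Number of Newton Systems

**Theorem 5.2 (Newton complexity).** Assume (A1)–(A4), and let $L:=\ln(N^3/\tau^2)$. Algorithm 5.1 stops after $n\le CNL$ Newton systems, and

$$\|\bar u^n-u^*\|^2+|J(\bar u^n)-J(u^*)|+\max_Xs(\bar u^n)_-+g(\lambda^n)\le C\,L\,\frac{\tau^2}{N^3}. \tag{5.1}$$

The constant $C$ depends only on $c_\omega$, $q$, $\gamma$ and upper bounds for $\|S\|$, $\|s(u^*)\|_{C^{0,\gamma}}$ and $\lambda^*(X)$.

*Proof.* Let $n\ge1$ be any number of steps that the algorithm has performed. Write

$$\bar u:=\bar u^n,\qquad\sigma:=\sigma_n,\qquad g_k:=g(\lambda^k),\qquad G:=\sum_{k<n}\theta_k\alpha_kg_{k+1}.$$

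By (4.1), $g_k\ge0$ and $g_0\le C$. The update rule gives $1+\sigma=N\alpha_n\le2N^3/\tau^2$, so $\ln(2+\sigma)\le2L$. Summation by parts gives

$$\sum_{k<n}\alpha_k(g_{k+1}-g_k)=\alpha_ng_n-\frac{g_0+G}N. \tag{5.2}$$

*Step 1: Summation.* By (4.11), $\theta_k\alpha_kg_k\ge\theta_k\alpha_kg_{k+1}-w/2500$. We sum (4.12) and use this bound, (5.2), the convexity of $J$ and $\Phi(m^0)=1$. The result is

$$\sigma\big(J(\bar u)-J(u^*)\big)+\frac G2+\Phi(m^n)\le C+\frac{nw}{30}. \tag{5.3}$$

*Step 2: Bounds from the latent variable.* By (4.8), $\psi^n=-1-\sigma s(\bar u)$. Let

$$B:=2+\sigma\|s(\bar u)\|_{C^{0,\gamma}},\qquad M:=\int\lambda^n.$$

Then $\psi^n\ge1-B$. On a cell with $c^n\ge1$, (4.6) gives $\exp(c^n+1-B)\le m^n\le1.02$. Hence $c^n\le B$ on all cells, and $m^n\ge1/(2B)$. Therefore

$$\Phi(m^n)\ge M-\ln(2B). \tag{5.4}$$

On the ball of radius $B^{-1/\gamma}$ around a maximizer of $\psi^n$, we have $\psi^n\ge\max\psi^n-1$. Since $c^n>0$, (A2) yields $M\ge c_\omega B^{-q/\gamma}\exp(\max\psi^n-1)$. This implies

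$$-\sigma s(\bar u)\le\ln M+C\ln B\quad\text{on }X. \tag{5.5}$$

*Step 3: An a priori estimate.* Let $Y:=\sigma\|\bar u-u^*\|^2$. Identity (4.1) with $\lambda=\lambda^*$, the bound (5.5) and $\lambda^*(X)\ln M\le M/2+C$ give

$$\sigma\big(J(\bar u)-J(u^*)\big)=\frac Y2+\sigma\langle\lambda^*,s(\bar u)\rangle\ge\frac Y2-\frac M2-C\ln B. \tag{5.6}$$

Inserting (5.4) and (5.6) into (5.3), we obtain $Y+M+G\le C\ln B+nw/15$. Moreover,

$$B\le2+C\sigma(1+\|\bar u-u^*\|)\le C(2+\sigma)(1+Y).$$

The term $C\ln(1+Y)$ is at most $Y/2$ plus a constant. Hence

$$\frac Y2+M+G\le CL+\frac{nw}{15}. \tag{5.7}$$

*Step 4: Counting the steps.* Let $n_f$ be the number of full steps, those with $\theta_k=1$, and let $n_d:=n-n_f$. Each full step multiplies $\alpha_k$ by $1+1/N$, so $n_f\le CNL$.

By (4.11), every step satisfies $\alpha_k(g_{k+1}-g_k)\le w/2500$. In a damped step, (4.10) improves this bound to $w/2500-w/400\le-w/500$. Thus (5.2) gives

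$$\frac w{500}\,n_d+\alpha_ng_n\le\frac w{2500}\,n_f+\frac{g_0+G}N. \tag{5.8}$$

With (5.7), $w=N^{-2}$ and $N\ge100$, it follows that

$$n_d\le n_f+CNL+\frac{500}{15N}\,n\le CNL+\frac n3.$$

Hence $n\le CNL$. Since $n$ was arbitrary, the algorithm stops within this many steps.

*Step 5: The error.* Now let $n$ be the final index. Then $\sigma\ge N^3/(2\tau^2)$ and $nw\le CL$. By (5.7), the quantities $Y$, $M$, $G$ and $\ln B$ are at most $CL$. This bounds the first term of (5.1). The second is bounded by (5.3), (5.4) and (5.6), and the third by (5.5). Finally, (5.8) gives $(1+\sigma)g_n\le n_f/N+g_0+G\le CL$. ∎

Up to logarithms, the theorem contains two known rates as extreme cases. A single cell gives $\varepsilon^{-1/3}$ Newton systems, here without acceleration. For finitely many equally weighted constraints and one-point cells, $\tau$ is arbitrarily small, and the count is the square root of the number of constraints. Cells of intermediate size improve on both.

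### 5.2. Rates and Mesh Independence

**Corollary 5.3 (Rates).** Assume (A1)–(A4), and let $p:=3+4\gamma/q$. For every sufficiently small $\varepsilon>0$, the input of Algorithm 5.1 can be chosen such that the left-hand side of (5.1) is at most $\varepsilon$ after

$$O\big(\varepsilon^{-1/p}\,|\ln\varepsilon|^{1+1/p}\big)$$

Newton systems. For problem (2.1), this holds with $p=11/3$ if $d=3$ and with every $p\in(3,5)$ if $d=2$.

*Proof.* For large $N$, let $\varrho:=(c_\omega N^2)^{-1/q}\le1$. Choose a maximal set of points with mutual distances at least $2\varrho$, and assign every $x\in X$ to a nearest one, with ties broken by a fixed order. Each resulting cell contains an open ball of radius $\varrho$ and has diameter at most $4\varrho$. Hence (4.2) holds with $\tau=CN^{-2\gamma/q}$.

Theorem 5.2 now gives the error $CN^{-p}\ln N$ after $CN\ln N$ steps. Take $N$ as a large multiple of $(|\ln\varepsilon|/\varepsilon)^{1/p}$. The values of $p$ for (2.1) follow from Section 2.1. ∎

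For (2.1), a convex combination of $\bar u^n$ with the Slater point is feasible and has an error of the same order. The multipliers converge as well. By (4.1) with $u=\hat u$, their masses are bounded. Since $g(\lambda^n)\to0$ as $\varepsilon\to0$, every weak-$*$ accumulation point satisfies (2.2) and thus equals $\lambda^*$.

**Corollary 5.4 (Discretization).** Let $\Omega$ be a convex polytope. Discretize the state in (2.1) by continuous piecewise linear elements on quasi-uniform meshes of size $h$, and impose the constraint at the nodes. Then Corollary 5.3 holds for the discrete problems, with the same $p$ and with constants independent of $h\le h_0$.

*Proof.* Let $X$ be the set of nodes with the uniform probability measure. Quasi-uniformity gives (A2) with $q=d$ and a uniform $c_\omega$.

Let $t:=d/(1-\gamma)$, so that $W^{1,t}(\Omega)\subset C^{0,\gamma}(\overline\Omega)$ and $1+d/t-d/2\ge0$. Let $S_h$ be the discrete solution operator and $I_h$ the nodal interpolant. An inverse estimate and the $H^1$ error estimate give

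$$\|S_hv\|_{W^{1,t}}\le\|I_hSv\|_{W^{1,t}}+Ch^{d/t-d/2}\|S_hv-I_hSv\|_{H^1}\le C\|v\|_{L^2}.$$

So (A3) holds uniformly.

Since $S_h\hat u\to S\hat u$ uniformly, $\hat u$ is a Slater point with a uniform margin for $h\le h_0$. Comparison with $\hat u$ bounds the discrete solutions, and (4.1) with $u=\hat u$ bounds the masses of their multipliers. Hence the constant of Theorem 5.2 is uniform. ∎

An algebraic error of order $h$ in the control corresponds to $\varepsilon=h^2$. Up to logarithms, it costs $h^{-2/5-o(1)}$ Newton systems for $d=2$ and $h^{-6/11}$ for $d=3$. The classical interior point bounds are $h^{-1}$ and $h^{-3/2}$.

## 6. Two-Sided State Constraints

Consider $y_a\le Su\le y_b$, where $y_b\in C^2(\overline\Omega)$, $y_a<y_b$ on $\overline\Omega$ and $y_a<0<y_b$ on $\partial\Omega$. A Slater point exists as before.

Theorem 2.3 (a) extends to the Legendre function $R(y-y_a)+R(y_b-y)$. The proof of Lemma 2.1 gives one measure for each bound, and the two contact sets are compact and disjoint. Near either set, the other measure vanishes and the other barrier term is bounded. Lemma 2.2 therefore applies to $(Su-y_a,u)$ and to $(y_b-Su,-u)$.

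Sections 4 and 5 apply unchanged when $X$ consists of two copies of the constraint set, with the slack $Su-y_a$ on one and $y_b-Su$ on the other. The exponents remain the same.

## 7. Conclusion and Outlook

For state constraints with distributed control, LVPP in its usual form has bounded latent variables for all data exactly under condition (2.4). The logarithmic barrier satisfies this condition, while the Shannon entropy breaks down for large proximity parameters whenever the multiplier is not a bounded function. Applied to the multiplier and combined with a barrier for the cell masses, the same entropy gives a globally convergent Newton method with an explicit, mesh-independent complexity.

The complexity bound is algebraic in $1/\varepsilon$, and we do not claim that its exponent is optimal. Algorithm 5.1 is a short-step method with conservative constants and exact linear solves. Long-step and inexact variants, as well as robust preconditioners for (4.7), remain to be developed.

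## References

- Azmi, B.; De Marchi, A. (2026). Interior-point proximal methods for nonsmooth optimization in Hilbert spaces with cone-ordered constraints. arXiv:2609.13813.
- Caffarelli, L. A.; Friedman, A. (1979). The obstacle problem for the biharmonic operator. *Ann. Scuola Norm. Sup. Pisa* 6, 151–184.
- Carmon, Y.; Jambulapati, A.; Jiang, Q.; Jin, Y.; Lee, Y. T.; Sidford, A.; Tian, K. (2020). Acceleration with a ball optimization oracle. arXiv:2003.08078.
- Casas, E. (1986). Control of an elliptic problem with pointwise state constraints. *SIAM J. Control Optim.* 24, 1309–1318.
- Casas, E.; Mateos, M.; Vexler, B. (2014). New regularity results and improved error estimates for optimal control problems with state constraints. *ESAIM Control Optim. Calc. Var.* 20, 803–822.
- Chen, G.; Teboulle, M. (1993). Convergence analysis of a proximal-like minimization algorithm using Bregman functions. *SIAM J. Optim.* 3, 538–543.
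- Chizat, L. (2021). Convergence rates of gradient methods for convex optimization in the space of measures. arXiv:2105.08368.
- Dokken, J. S.; Farrell, P. E.; Keith, B.; Papadopoulos, I. P. A.; Surowiec, T. M. (2025). The latent variable proximal point algorithm for variational problems with inequality constraints. *Comput. Methods Appl. Mech. Engrg.* 445, 118181.
- Ekeland, I.; Temam, R. (1976). *Convex Analysis and Variational Problems.* North-Holland.
- Frehse, J. (1973). On the regularity of the solution of the biharmonic variational inequality. *Manuscripta Math.* 9, 91–103.
- Haaf, N.; Herzog, R. (2026). Preconditioned latent variable proximal point method for optimal control problems with control constraints. arXiv:2610.16678.
- Hintermüller, M.; Kunisch, K. (2006). Path-following methods for a class of constrained minimization problems in function space. *SIAM J. Optim.* 17, 159–187.
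- Ito, K.; Kunisch, K. (2003). Semi-smooth Newton methods for state-constrained optimal control problems. *Systems Control Lett.* 50, 221–228.
- Keith, B.; Masri, R.; Zeinhofer, M. (2025). A priori error analysis of the proximal Galerkin method. arXiv:2507.13516.
- Keith, B.; Qin, H.; Reyes Rivas, N. (2026). Analysis of Bregman proximal point for the obstacle problem. arXiv:2609.23007.
- Keith, B.; Surowiec, T. M. (2024). Proximal Galerkin: a structure-preserving finite element method for pointwise bound constraints. *Found. Comput. Math.* 26, 385–481.
- Koskela, P.; Rohde, S. (1997). Hausdorff dimension and mean porosity. *Math. Ann.* 309, 593–609.
- Kruse, F.; Ulbrich, M. (2015). A self-concordant interior point approach for optimal control with state constraints. *SIAM J. Optim.* 25, 770–806.
- Laude, E. (2026). All roads lead to Rome: path-following augmented Lagrangian methods via Bregman proximal regularization. arXiv:2602.15710.
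- Lee, Y. T.; Sidford, A. (2014). Path finding methods for linear programming. *Proc. 55th IEEE FOCS*, 424–433.
- Monteiro, R. D. C.; Svaiter, B. F. (2013). An accelerated hybrid proximal extragradient method for convex optimization and its implications to second-order methods. *SIAM J. Optim.* 23, 1092–1125.
- Nesterov, Y.; Nemirovskii, A. (1994). *Interior-Point Polynomial Algorithms in Convex Programming.* SIAM.
- Papadopoulos, I. P. A.; Hintermüller, M. (2026). Mesh-dependent iteration count growth in primal-dual active set strategies. arXiv:2607.26622.
- Schiela, A. (2009). Barrier methods for optimal control problems with state constraints. *SIAM J. Optim.* 20, 1002–1031.
- Schiela, A. (2013). An interior point method in function space for the efficient solution of state constrained optimal control problems. *Math. Program.* 138, 83–114.
- Tseng, P.; Bertsekas, D. P. (1993). On the convergence of the exponential multiplier method for convex programming. *Math. Program.* 60, 1–19.
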